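\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,top=3cm,bottom=3cm,left=2cm,right=2cm]{geometry}
\usepackage{hyperref}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\Sin}{\Sigma^{\mathrm{in}}}
\newcommand{\Sout}{\Sigma^{\mathrm{out}}}
\newcommand{\out}{^{\mathrm{out}}}
\newcommand{\Ai}{\operatorname{Ai}}

\title{Fast-slow PDEs with fold singularities:\\ transition maps, slow manifolds, and the Galerkin limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a fast-slow reaction-diffusion system on an interval whose fast kinetics have a generic fold. Engel, Hummel, Kuehn, Popovi\'c, Ptashnyk, and Zacharis described the passage past the fold for a Galerkin truncation at a fixed level $k_0$, for $\eps<\eps_0(k_0)$, and for non-constant slow modes of size $\eps^{4/3}$. We describe it for the PDE itself, and uniformly for all truncations, on a set of data that does not depend on $\eps$. We determine the delay up to an error $\cO(\eps|\log\eps|)$ and show that the transition maps have a double limit, with error $\cO(\eps^{2/3}+k_0^{-2})$. For the system without higher-order terms, we construct invariant slow manifolds over all slow modes which converge as $k_0\to\infty$, uniformly in $\eps$. The logarithm of the least Lipschitz constant of such a manifold is of exact order $|\log\eps|+\min\{\eps^2k_0^6,\eps^{-1}\}$. For the same system, we find the blowup time of generic large solutions.
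\end{abstract}

\noindent{\it Keywords}: geometric singular perturbation theory, fold singularities, reaction-diffusion equations, slow manifolds, Galerkin discretisation

\medskip
\noindent{\it Mathematics Subject Classification numbers}: 35B25, 35K57, 34E15, 37L25, 35B44

\section{Introduction}

In a fast-slow system of ordinary differential equations
\[
\eps\dot u=f(u,v,\eps),\qquad \dot v=g(u,v,\eps),\qquad 0<\eps\ll1,
\]
the normally hyperbolic parts of the critical manifold $\{f(u,v,0)=0\}$ perturb to invariant slow manifolds \cite{Fen}. The simplest way in which normal hyperbolicity fails is a fold. For $f=u^2-v$ and $g=-1$, the attracting slow manifold overshoots the fold and leaves along a fast fibre at $v=-\Omega_0\eps^{2/3}+\cO(\eps|\log\eps|)$, where $-\Omega_0=-2.338\ldots$ is the largest zero of the Airy function $\Ai$. This is known both from matched asymptotics \cite{MR} and from geometric desingularisation \cite{KS,SW}.

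Less is known for partial differential equations (PDEs). If the slow variable is finite-dimensional, folds can be treated by centre manifold reduction \cite{ADVW}; transcritical and pitchfork singularities with a scalar slow parameter are studied in \cite{JKM}. If the slow variable diffuses, its high modes decay faster than the low modes of the fast variable, and that reduction does not apply. In the normally hyperbolic regime, slow manifolds over finitely many slow modes were constructed in \cite{HK} and compared with their Galerkin counterparts in \cite{EHK}. On an interval, the number $k_0$ of those modes is restricted by $\eps k_0^2\lesssim1$. For general domains, \cite{KSu} modifies the equation so as to create a spectral gap. Invariant graphs over all slow modes have been obtained for a linear system \cite{KLS} and, for non-resonant $\eps$, in an explicitly solvable example \cite{EHK}.

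Non-hyperbolic points with a diffusing slow variable have been approached via Galerkin discretisation \cite{EK,Zac,E6}. The work closest to ours is that of Engel, Hummel, Kuehn, Popovi\'c, Ptashnyk, and Zacharis \cite{E6} on the system
\begin{equation}\label{eq:pde}
u_t=u_{xx}-v+u^2+H^u(u,v,\eps),\qquad v_t=\eps\big(v_{xx}-1+H^v(u,v,\eps)\big)
\end{equation}
on $(-a,a)$, with zero Neumann boundary conditions and higher-order terms $H^u$ and $H^v$. Their main theorem gives a transition map past the fold for the truncation at a fixed level $k_0$ and for $\eps<\eps_0(k_0)$. It assumes that the non-constant modes of $v$ are initially $\cO(\eps^{4/3})$ and that $H^v=\cO(v^2)$ has zero mean, and it shows that the mean of $v$ is $\cO(\eps^{2/3})$ on exit. They conjecture that a double limit $\eps\to0$, $k_0\to\infty$ exists near the fold. They also ask whether a limiting slow manifold exists uniformly in $\eps$ as $k_0\to\infty$, or whether the Galerkin manifolds must diverge for fixed $\eps$.

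Our results are as follows; precise statements are given in Section~\ref{sec:results} and Appendix~\ref{app}.
\begin{itemize}
\item The transition map exists for \eqref{eq:pde} and for all its truncations, with one $\eps_0$, on an $\eps$-independent set of data, and for general $H^v$. We obtain its asymptotics and prove that the double limit exists, with no relation imposed between $\eps$ and $k_0$ (Theorem~\ref{thm:main}). The exit estimate of \cite{E6} holds for non-constant slow modes of size $\eps^{1/3}$, and the exponent $1/3$ is optimal (Corollary~\ref{cor:third}).
\item For $H^u=H^v=0$, slow manifolds over all slow modes exist for every $k_0\le\infty$, and they can be chosen to converge uniformly in $\eps$. We determine how steep they must be. The critical scaling at the fold is $k_0\sim\eps^{-1/3}$, up to a logarithm (Theorem~\ref{thm:slow}).
\item For $H^u=H^v=0$ and generic data with $u\le0<v$ of any size, we determine the blowup time up to $\cO(\eps|\log\eps|)$ in slow time (Theorem~\ref{thm:blowup}).
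\end{itemize}

The origin is one point on a hypersurface of folds, and we centre the analysis at the point where the reduced orbit meets that hypersurface. The relevance of these further folds was suggested in \cite{E6}, on the basis of the cases $k_0=2,3$. We prove a passage theorem in Banach spaces, Theorem~\ref{thm:abstract}, whose constants depend only on a few bounds that all truncations share. Its proof keeps the classical division into three regions and the Riccati equation from \cite{MR,KS}, but uses direct estimates in place of invariant manifolds of the full system. The slow manifolds are built by Lyapunov--Perron arguments, one for each gap in the spectrum of the Laplacian.

\section{Galerkin discretisation}

Write $\bar u$ for the mean of $u$ over $(-a,a)$, and $u^\perp=u-\bar u$. We work in $Z=H^1(-a,a)$, with $\|u\|^2=\overline{u^2}+\overline{u_x^2}$, and we use the dual norm $\|q\|_{-1}=\sup_{\|u\|=1}\overline{qu}$. Since $Z$ is an algebra, multiplication by $u\in Z$ has norm at most $C\|u\|$ for both norms. The Neumann Laplacian $\Delta$ satisfies $\|\Delta u\|_{-1}\le\|u\|$, and $\Delta e_j=-\mu_je_j$ for
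\[
e_j(x)=\cos\frac{j\pi(x+a)}{2a},\qquad \mu_j=\frac{j^2\pi^2}{4a^2},\qquad j=0,1,\dots.
\]
Let $P_{k_0}$ be the orthogonal projection onto the span of $e_0,\dots,e_{k_0-1}$, and let $P_\infty=I$.

We assume that $H^u=\cO(\eps,uv,v^2,u^3)$ is a smooth function, and that
\[
H^v=H_1(u,v,\eps)+\overline{H_2(u,v,\eps)}
\]
with smooth functions $H_1$ and $H_2$ that vanish at the origin. The choice $H_2=-H_1$ gives mean-free terms as in \cite{E6}. Set $f=-v+u^2+H^u$ and $g=-1+H^v$. In the slow time $\tau=\eps t$, we study
\begin{equation}\label{eq:sys}
\eps\dot u=\Delta u+Pf(u,v,\eps),\qquad \dot v=\Delta v+Pg(u,v,\eps).
\end{equation}
For $P=I$, this is \eqref{eq:pde}. For $P=P_{k_0}$ and data in $(P_{k_0}Z)^2$, it is the Galerkin truncation. To interpolate between the two, we call $P$ \emph{admissible} if $Pe_j=p_je_j$ with $p_0=1$ and $0\le p_j\le1$. \emph{All estimates for \eqref{eq:sys} will be uniform over admissible $P$.}

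Local solutions exist and depend smoothly on data and parameters \cite[Chapter 3]{Hen}. We use two further standard facts on analytic semigroups.
\begin{itemize}
\item[(R)] Let $y$ be a mild solution of $\dot y=By+F$ on $[0,b]$, and let $0<b'<b$. Then the norm of $y$ in $C^{1/2}[b',b]$ is at most $C(\|y(0)\|+\sup\|F\|)$, and that of $\dot y$ is at most $C(\|y(0)\|+\|F\|_{C^{1/2}})$. Here, $C$ depends only on $b$, $b'$, and the bounds on $e^{tB}$ and $tBe^{tB}$ \cite[Section 4.3]{Paz}.
\item[(G)] If $\|e^{tL}\|\le Ke^{-\lambda t}$ and $\|R(t)\|\le\delta$, then the propagator of $L+R(t)$ over a time $t$ has norm at most $Ke^{-(\lambda-K\delta)t}$, by Gr\"onwall's inequality.
\end{itemize}

\section{Fast-slow analysis}

\subsection{Critical manifold}

In the following, $o(1)$ denotes quantities that are small when $(u,v)$ is close to the origin.

\begin{lemma}\label{lem:crit}
Near $0\in Z$, there are a smooth function $\Phi(v)=\bar v+\cO(\|v\|^2)$ and a map $U_a$, continuous on $\{\Phi\ge0\}$ and smooth on $\{\Phi>0\}$, such that $\Delta U_a+Pf(U_a,v,0)=0$ and
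\begin{equation}\label{eq:crit}
U_a=-\sqrt{\Phi}+\cO(\|v\|),\quad |D\Phi\,q-\bar q|\le C\|v\|\|q\|_{-1},\quad \|DU_a\,q\|\le C\Phi^{-1/2}\|q\|_{-1}.
\end{equation}
If $v^0(0)$ is small and $\Phi(v^0(0))>0$, then the solution of the reduced problem
\begin{equation}\label{eq:red}
u^0=U_a(v^0),\qquad \dot v^0=\Delta v^0+Pg(u^0,v^0,0)
\end{equation}
reaches $\{\Phi=0\}$ at a finite time $\tau_*$, and $\Phi(v^0(\tau))=(1+o(1))(\tau_*-\tau)$.
\end{lemma}

\begin{proof}
For small $\zeta\in\mathbb R$ and $v\in Z$, the implicit function theorem gives a mean-free solution $W(\zeta,v)$ of
\begin{equation}\label{eq:W}
W=-\Delta^{-1}\big(Pf(\zeta+W,v,0)\big)^\perp,
\end{equation}
with $W(\zeta,0)=0$. Setting $U=\zeta+W$ and $b(\zeta,v)=\overline{f(U,v,0)}$, we have
\begin{equation}\label{eq:LS}
\Delta U+Pf(U,v,0)=b.
\end{equation}
Differentiation of \eqref{eq:W} gives $\|W_vq\|\le C\|q\|_{-1}$, and hence $|b_vq+\bar q|\le C(|\zeta|+\|v\|)\|q\|_{-1}$. Moreover, $b(\zeta,0)=\zeta^2+\cO(\zeta^3)$. Thus, $b(\cdot,v)$ is uniformly convex, with minimiser $\zeta_f(v)=\cO(\|v\|)$. Define $\Phi(v)=-b(\zeta_f(v),v)$. For $\Phi\ge0$, the smaller zero $\zeta_a$ of $b(\cdot,v)$ satisfies
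\begin{equation}\label{eq:bzeta}
\zeta_a=-\sqrt\Phi+\cO(\|v\|),\qquad b_\zeta(\zeta_a,v)=-(2+o(1))\sqrt\Phi .
\end{equation}
With $U_a(v)=U(\zeta_a(v),v)$ and $D\zeta_a=-b_v/b_\zeta$, we obtain \eqref{eq:crit}. Along \eqref{eq:red}, we have $\|v^0(\tau)\|\le\|v^0(0)\|+C\tau$ and $\|\dot v^0+1\|_{-1}=o(1)$, so that $\frac{d}{d\tau}\Phi(v^0)=-1+o(1)$. As $g$ is bounded, $v^0$ has a limit at $\tau_*$.
\end{proof}

We call $(u_*,v_*)=(u^0,v^0)(\tau_*)$ the \emph{fold point} of the orbit; a star denotes evaluation there. As is shown in Section~\ref{sec:passage}, the derivative $\dot v_*=\dot v^0(\tau_*)$ exists in $Z$, and $\Delta+Pf_u^*$ has a simple eigenvalue $0$. Let $\phi$ and $\psi$ be right and left null vectors, with $\bar\phi=\psi\phi=1$, and define
\begin{equation}\label{eq:ab}
\alpha=\tfrac12\psi P(f_{uu}^*\phi^2),\qquad \beta=\psi P(f_v^*\dot v_*),\qquad \Omega=\Omega_0(\alpha\beta)^{-1/3}.
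\end{equation}
We will see that $\alpha,\beta=1+\cO(\|v_*\|)$, and that exactly one non-constant orbit of the layer problem $u_t=\Delta u+Pf(u,v_*,0)$ tends to $u_*$ as $t\to-\infty$. We call it the \emph{fast fibre}.

\subsection{Statement of main results}\label{sec:results}

Fix $\kappa>0$ sufficiently small, and then $\rho>0$ sufficiently small. Define the sections
\[
\Sin=\{(u,v)\in Z^2:\ \bar v=\rho^2,\ \|v^\perp\|\le\kappa^2\rho,\ \|u+\rho\|\le\kappa\rho\},\qquad \Sout=\{(u,v)\in Z^2:\ \bar u=\rho\},
\]
and let $\Sin_{k_0}=\Sin\cap(P_{k_0}Z)^2$. For $z=(u,v)\in\Sin_{k_0}$, consider \eqref{eq:red} with $P=P_{k_0}$ and $v^0(0)=v$. Let $u^\sharp$ be the first point on its fast fibre with mean $\rho$. The \emph{singular transition map} is $\Pi_{0,k_0}(z)=(u^\sharp,v_*)$.

\begin{theorem}\label{thm:main}
There are $\eps_0,c,C>0$ such that, for all $0<\eps\le\eps_0$ and all $1\le k_0\le\infty$, every solution of \eqref{eq:sys} with $P=P_{k_0}$ that starts at $z=(u,v)\in\Sin_{k_0}$ reaches $\Sout$ transversely. The time $T$ and the point $\Pi_{\eps,k_0}(z)=(u\out,v\out)$ of first arrival have the following properties.
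\begin{enumerate}
\item[(i)] Uniformly in $z$ and $k_0$, and in the norm of $Z$,
\begin{gather*}
T=\tau_*+\Omega\eps^{2/3}+\cO(\eps|\log\eps|),\\
v\out=v_*+\Omega\eps^{2/3}\dot v_*+\cO(\eps|\log\eps|),\qquad u\out=u^\sharp+\cO(\eps^{2/3}).
\end{gather*}
\item[(ii)] $\|\Pi_{\eps,k_0}(u,v)-\Pi_{\eps,k_0}(\tilde u,\tilde v)\|\le C(\eps\|u-\tilde u\|+\|v-\tilde v\|)$. If $H^v$ does not depend on $u$, then the factor $\eps$ can be replaced by $e^{-c/\eps}$.
\item[(iii)] For all $z\in\Sin$,
\[
\|\Pi_{\eps,k_0}(P_{k_0}z)-\Pi_{\eps,\infty}(z)\|\le Ck_0^{-2},\qquad
\|\Pi_{\eps,k_0}(P_{k_0}z)-\Pi_{0,\infty}(z)\|\le C(\eps^{2/3}+k_0^{-2}).
\]
\end{enumerate}
\end{theorem}

\begin{cor}\label{cor:third}
Uniformly in $z$ and $k_0$, we have $\|(u\out)^\perp\|+\|(v\out)^\perp\|\le C(\eps\|u^\perp\|+\|v^\perp\|)$ and
\[
\bar v\out=-\Omega_0\eps^{2/3}+\cO\big(\eps|\log\eps|+\|v^\perp\|^2\big).
\]
Hence, $\bar v\out=\cO(\eps^{2/3})$ whenever $\|v^\perp\|=\cO(\eps^{1/3})$. That exponent is optimal: if $H^u=H^v=0$, $k_0\ge2$, and $v^\perp=\eta e_1$, then $\bar v\out\ge c\eta^2-C\eps^{2/3}$.
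\end{cor}

\begin{remark}
The variables $u_1$ and $v_1$ of \cite{E6} are constant multiples of $\bar u$ and $\bar v$. The bounds stated there for individual higher modes are replaced here by bounds in norm, as the modes drive one another. We assert exponential contraction only for $H^v$ independent of $u$, since otherwise the initial layer in $u$ displaces $v$.
\end{remark}

Next, let $H^u=H^v=0$ and $P=P_{k_0}$. For a sufficiently large constant $M_1$, set
\[
D=D_{\eps,k_0}=\{v\in P_{k_0}Z:\ \|v^\perp\|\le\kappa^2\rho,\ \bar v\le\rho^2,\ \Phi(v)\ge M_1\eps^{2/3}\}.
\]
A \emph{slow manifold} is the graph of a Lipschitz map $h:D\to P_{k_0}Z$ which solutions cannot leave while $v\in D$, and which satisfies $\|h-U_a\|\le\frac12\delta_0\sqrt\Phi$. Here, $\delta_0\le\frac12$ is the constant from Theorem~\ref{thm:abstract}; the inequality only serves to select the attracting branch. Let $\Lambda(\eps,k_0)$ be the infimum of the Lipschitz constants of all such $h$.

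\begin{theorem}\label{thm:slow}
Let $H^u=H^v=0$. There are $\eps_0,c,C>0$ such that the following holds for $0<\eps\le\eps_0$ and $1\le k_0\le\infty$.
\begin{enumerate}
\item[(i)] There are slow manifolds $h_{\eps,k_0}$ with $\|h_{\eps,k_0}-U_a\|\le C\eps/\Phi$ such that, wherever both terms are defined,
\[
\|h_{\eps,k_0}(P_{k_0}v)-h_{\eps,\infty}(v)\|\le Ck_0^{-2/3}.
\]
\item[(ii)] With $\Gamma=\min\{\eps^2k_0^6,\eps^{-1}\}$, we have
$c\,(|\log\eps|+\Gamma)\le\log\Lambda(\eps,k_0)\le C\,(|\log\eps|+\Gamma)$.
\end{enumerate}
\end{theorem}

The face $\{\bar v=\rho^2\}$ of each manifold in (i) lies in $\Sin$. Theorem~\ref{thm:main} therefore continues it past the fold, and the resulting traces on $\Sout$ also converge uniformly in $\eps$. By (ii), a Lipschitz bound that is polynomial in $1/\eps$ is possible if and only if $k_0=\cO(\eps^{-1/3}|\log\eps|^{1/6})$. For the PDE, every slow manifold has Lipschitz constant at least $e^{c/\eps}$.

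\section{Passage past the fold}\label{sec:passage}

Until Section~\ref{sec:proof}, we consider a general system
\begin{equation}\label{eq:abs}
\eps\dot u=Au+f(u,v,\eps),\qquad \dot v=Bv+g(u,v,\eps)
\end{equation}
in a product $X\times Y$ of Banach spaces. Let $(u^0,v^0)$ be a continuous solution for $\eps=0$ on $[0,\tau_*]$, with end point $(u_*,v_*)$, and write
\[
L(\tau)=A+f_u(u^0(\tau),v^0(\tau),0),\qquad L_*=L(\tau_*),\qquad \omega(\tau)=\sqrt{\tau_*-\tau},\qquad \nu=\eps|\log\eps|.
\]
We assume the following, for some $K\ge1$.
\begin{itemize}
\item[(A1)] $A$ and $B$ generate analytic semigroups, with $e^{tA}$, $tAe^{tA}$, $e^{tB}$, and $tBe^{tB}$ bounded by $K$ for $t\le1$. Also, $\tau_*,\|u^0\|,\|v^0\|\le K$. For $\eps\le1/K$ and within distance $1/K$ of the orbit, $f$ and $g$ have $C^3$-norm at most $K$.
\item[(A2)] On $(0,\tau_*)$, $u^0$ is $C^1$, $\|\dot u^0\|\le K/\omega$, and $\|e^{tL(\tau)}\|\le Ke^{-\omega(\tau)t/K}$ for $t\ge0$.
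\end{itemize}
Then, $u^0\in C^{1/2}$. We extend $v^0$ beyond $\tau_*$ by solving $\dot v^0=Bv^0+g(u_*,v_*,0)$. Applying (R) twice, we find that
\begin{equation}\label{eq:v0}
\dot v^0\in C^{1/2}([d/4,\tau_*+1])\quad\text{for } 0<d<\tau_*,
\end{equation}
with a bound in terms of $K$ and $d$. In particular, $\dot v_*=\dot v^0(\tau_*)$ exists.
\begin{itemize}
\item[(A3)] There are $\phi\in X$ and $\psi\in X^*$ of norm at most $K$ with $L_*\phi=0$, $\psi L_*=0$, and $\psi\phi=1$. For $Q=I-\phi\psi$, we have $\|e^{tL_*}Q\|\le Ke^{-t/K}$. The numbers $\alpha=\frac12\psi f_{uu}^*(\phi,\phi)$ and $\beta=\psi f_v^*\dot v_*$ are at least $1/K$, and $\psi(u^0-u_*)\le0$ when $\omega\le1/K$.
\end{itemize}

\begin{theorem}\label{thm:abstract}
There are $\delta_0,r_0>0$, depending only on $K$, with the following property. Let $\ell\in X^*$ satisfy $\ell\phi=1$ and $\|\ell\|\le K$, let $0<d\le\tau_*/2$ and $d\le r\le r_0$, and suppose that
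\begin{equation}\label{eq:data}
v(0)=v^0(0),\qquad \|u(0)-u^0(0)\|+\sup_{0\le\tau\le d}\|v^0(\tau)-v^0(0)\|\le\delta_0\sqrt{\tau_*}.
\end{equation}
Then, for $\eps\le\eps_0$, the solution of \eqref{eq:abs} exists up to a first time $T>\tau_*$ with $\ell(u-u_*)=r$. With $\Omega=\Omega_0(\alpha\beta)^{-1/3}$,
\[
T=\tau_*+\Omega\eps^{2/3}+\cO(\nu),\qquad v(T)=v_*+\Omega\eps^{2/3}\dot v_*+\cO(\nu),\qquad u(T)=u^\sharp+\cO(\eps^{2/3}),
\]
where $u^\sharp$ is the first point on the fast fibre with $\ell(u^\sharp-u_*)=r$. The number $\eps_0$ and the implied constants depend only on $K$ and $d$.
\end{theorem}

In this section, $C_0$ and $c_0$ denote positive constants that depend only on $K$, while $C$ and $c$ may also depend on $d$. The next three subsections prove the theorem; they correspond to the charts $K_1$, $K_2$, and $K_3$ of \cite{KS}.

\subsection{Entry region}

Let $\tau_1=\tau_*-M\eps^{2/3}$. The constants $\delta_1\le\frac14$, $\delta_0$, and $1/M$ below are small in terms of $K$.

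\begin{lemma}\label{lem:prop}
Let $R(\tau)$ be bounded operators, continuous in $\tau$, with $\|R\|\le\delta_1\omega$ on a subinterval of $[0,\tau_1]$. There, the propagator of $\eps\dot p=(L+R)p$ satisfies
\[
\|\mathcal T(\tau,\tau')\|\le C_0\exp\big(-c_0\,\omega(\tau')(\tau-\tau')/\eps\big).
\]
\end{lemma}

\begin{proof}
Let $N=2K\log(eK)$, and consider a window $0\le\tau-\tau'\le N\eps/\omega(\tau')$. By (A2),
\[
\|u^0(\tau)-u^0(\tau')\|\le 2KN\eps/\omega(\tau')^2\le2KNM^{-3/2}\omega(\tau').
\]
If the window lies in $[0,d]$, then $\|v^0(\tau)-v^0(\tau')\|\le3\delta_0\omega(\tau')$, by \eqref{eq:data}. Otherwise, it lies in $[d/2,\tau_1]$, and \eqref{eq:v0} gives the bound $C\eps^{1/3}\omega(\tau')$. Hence, $\|L(\tau)+R(\tau)-L(\tau')\|\le\omega(\tau')/(2K^2)$. By (G), the propagator is bounded by $K$ within the window, and by $1/e$ across it. Each window contributes at most $N$ to $\eps^{-1}\int\omega$. Concatenation thus yields $\|\mathcal T(\tau,\tau')\|\le eK\exp(-\frac1{N\eps}\int_{\tau'}^\tau\omega)$ for all $\tau'\le\tau$. By concavity, $\int_{\tau'}^\tau\omega\ge\frac12\omega(\tau')(\tau-\tau')$.
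\end{proof}

\begin{lemma}\label{lem:entry}
The solution exists on $[0,\tau_1]$, where $\|v-v^0\|\le C_0\nu$ and
\[
\|u-u^0\|\le C_0\Big(e^{-c_0\sqrt{\tau_*}\,\tau/\eps}\|u(0)-u^0(0)\|+\frac{\eps}{\omega^2}\Big)\le\frac{\delta_1}{4K}\,\omega .
\]
\end{lemma}

\begin{proof}
Let $p=u-u^0$, $q=v-v^0$, and $m(\tau)=\sup_{[0,\tau]}\|q\|$. As long as $\|p\|\le\delta_1\omega/K$ and $m\le1/(2K)$, we have $\eps\dot p=(L+R)p+F$, where $\|R\|\le K\|p\|$ and
\[
F=f(u,v,\eps)-f(u,v^0,0)-\eps\dot u^0,\qquad \|F\|\le C_0(m+\eps/\omega).
\]
Since $\omega$ decreases, Lemma~\ref{lem:prop} gives
\[
\|p\|\le C_0\big(e^{-c_0\sqrt{\tau_*}\,\tau/\eps}\|p(0)\|+m/\omega+\eps/\omega^2\big).
\]
We insert this into $m\le C_0\int_0^\tau(\|p\|+m+\eps)$. As $1/\omega$ is integrable, Gr\"onwall's inequality yields $m\le C_0\eps(1+\log(\tau_*/\omega^2))$. Hence, $m\le C_0\nu$ and $m/\omega\le C_0\eps/\omega^2$, which is the first bound on $p$.

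Next, $\eps/\omega^2\le M^{-3/2}\omega$. Also, $\sqrt{\tau_*}e^{-c_0\sqrt{\tau_*}\tau/\eps}\le C_0\omega$: this is clear for $\tau\le\tau_*/2$, and for larger $\tau$, the left-hand side is at most $C_0\eps^{1/3}$. The second bound follows for $\delta_0$ and $1/M$ small, so that the provisional assumptions persist up to $\tau_1$.
\end{proof}

\begin{remark}\label{rem:nf}
If $f_u$ does not depend on $v$, then neither lemma involves $d$, and the supremum in \eqref{eq:data} can be dropped. Both then hold uniformly for all $\tau_*\ge M\eps^{2/3}$.
\end{remark}

\subsection{Rescaling region}

Let $\mathcal R(p)=f(u_*+p,v_*,0)-f(u_*,v_*,0)-f_u^*p$. The layer problem at $v_*$ has a one-dimensional centre manifold $\{u_*+\xi\phi+\Psi(\xi):|\xi|\le c_0\}$; see \cite[Chapter 6]{Hen} or \cite[Chapter 2]{HI}. Here, $\Psi$ takes values in $QX$, $\Psi(0)=0$, $\|\Psi'(\xi)\|\le C_0|\xi|$, and
\[
\Psi'\,\psi\mathcal R(\xi\phi+\Psi)=L_*\Psi+Q\mathcal R(\xi\phi+\Psi).
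\]
The constants depend only on $K$, because the contraction argument for $\Psi$ uses only the bounds in (A1) and (A3). We write
\[
u=u_*+\xi\phi+w,\qquad w\in QX,\qquad y=w-\Psi(\xi),\qquad s=\tau-\tau_*.
\]
With $F_1=f(u,v,\eps)-f(u,v_*,0)$, we have
\begin{equation}\label{eq:xiy}
\begin{aligned}
\eps\dot\xi&=\psi\big[\mathcal R(\xi\phi+w)+F_1\big],\\
\eps\dot y&=L_*y+(Q-\Psi'\psi)\big[\mathcal R(\xi\phi+w)-\mathcal R(\xi\phi+\Psi)+F_1\big].
\end{aligned}
\end{equation}
For $|\xi|,\|y\|\le2r_0$, the difference of the $\mathcal R$-terms is at most $C_0r_0\|y\|$. By (G), the equation for $y$ is then exponentially stable if $r_0$ is small. In particular, a layer orbit that tends to $u_*$ backwards in time has $y=0$ near $u_*$, and therefore $\xi_t=\alpha\xi^2+\cO(\xi^3)$. The fast fibre is thus unique: it is the half $\xi>0$ of the centre manifold.

We introduce the rescaled variables $\eta$ and $\sigma$ by
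\[
\xi=(\beta/\alpha^2)^{1/3}\eps^{1/3}\eta,\qquad s=(\alpha\beta)^{-1/3}\eps^{2/3}\sigma .
\]
At $s=-2\sqrt\eps$, we have $\|u-u_*\|\le C\eps^{1/4}$. From that time on, we follow the solution for as long as
\begin{equation}\label{eq:boot}
|\xi|\le2r,\qquad \sigma\le\Omega_0+1,\qquad \|y\|\le r,\qquad\|v-v_*\|\le r.
\end{equation}

\begin{lemma}\label{lem:scalar}
The last two inequalities in \eqref{eq:boot} remain strict. Let $J(\tau)=\int_{\tau_1}^{\max\{\tau,\tau_1\}}|\xi|$. For $s\ge-\sqrt\eps$, we have $\|y\|\le C(|s|+\eps^{2/3})$ and
\begin{gather}
\|v-v_*-s\dot v_*\|\le C(|s|^{3/2}+\nu+J),\label{eq:vexp}\\
\eps\dot\xi=\alpha\xi^2+\beta s+E,\qquad |E|\le C_0|\xi|^3+C(|s|^{3/2}+\nu+J).\label{eq:E}
\end{gather}
\end{lemma}

\begin{proof}
Since $g$ is bounded and $\tau-\tau_1\le C\eps^{2/3}$, Lemma~\ref{lem:entry} and \eqref{eq:v0} give $\|v-v_*\|\le C(|s|+\eps^{2/3})$. The same bound holds for $F_1$. By the stability of the equation for $y$, it holds for $y$ as well, up to a transient of size $C\eps^{1/4}$ that is exponentially small once $s\ge-\sqrt\eps$.

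For $\tau\ge\tau_1$, the forcing terms in the equations for $v$ and $v^0$ now differ by at most $C(|\xi|+\eps^{1/3})$. Hence, $\|v-v^0\|\le C(\nu+J)$, and \eqref{eq:vexp} follows from \eqref{eq:v0}. Finally, with $\delta=\|y\|+\|v-v_*\|$, Taylor expansion in \eqref{eq:xiy} gives
\[
|\eps\dot\xi-\alpha\xi^2-\psi f_v^*(v-v_*)|\le C_0(|\xi|^3+|\xi|\delta+\delta^2+\eps).
\]
Since $|\xi|\delta\le|\xi|^3+\delta^{3/2}$, we obtain \eqref{eq:E}.
\end{proof}

In the rescaled variables, \eqref{eq:E} reads
\begin{equation}\label{eq:ric}
\frac{d\eta}{d\sigma}=\eta^2+\sigma+\tilde E,\qquad |\tilde E|\le C\eps^{1/3}\big(|\eta|^3+|\sigma|^{3/2}+|\log\eps|+J/\eps\big).
\end{equation}
For $\tilde E=0$, it has the solution $\eta_0(\sigma)=\Ai'(-\sigma)/\Ai(-\sigma)$ on $(-\infty,\Omega_0)$. This satisfies $\eta_0\sim-|\sigma|^{1/2}$ as $\sigma\to-\infty$, $\eta_0(0)<0$, and $\eta_0\sim(\Omega_0-\sigma)^{-1}$ as $\sigma\to\Omega_0$, and it is increasing on $[0,\Omega_0)$. Let $\tau_2>\tau_*$ be the time at which $\eta_0=2$.

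\begin{lemma}\label{lem:K2}
On $[\tau_1,\tau_2]$, we have $|\eta-\eta_0|\le C\eps^{1/3}|\log\eps|$. In particular, $\|u-u_*\|\le C\eps^{1/3}$ there.
\end{lemma}

\begin{proof}
The difference satisfies $(\eta-\eta_0)'=(\eta+\eta_0)(\eta-\eta_0)+\tilde E$. On $[\tau_*-\sqrt\eps,\tau_1]$, Lemma~\ref{lem:entry} gives $|\eta|\le C|\sigma|^{1/2}$ and, by the sign condition in (A3), $\eta\le C$. There,
\[
\eta+\eta_0\le C-\tfrac12|\sigma|^{1/2},\qquad |\tilde E|\le C\eps^{1/3}(|\sigma|^{3/2}+|\log\eps|).
\]
That interval starts at $\sigma\le-c\eps^{-1/6}$, so variation of constants proves the claim at $\tau_1$. The $\sigma$-length of $[\tau_1,\tau_2]$ is bounded, and on it, $|\tilde E|\le C\eps^{1/3}|\log\eps|$ as long as $|\eta-\eta_0|\le1$. Gr\"onwall's inequality completes the proof.
\end{proof}

\subsection{Exit region}

For $\tau\ge\tau_2$, and as long as $\xi$ has been increasing since $\tau_2$, we have $\eta\ge1$, $J\le C\eps^{2/3}\xi$, and $0\le\beta s\le4\alpha\xi^2$. For $r_0$ and $\eps$ small, \eqref{eq:E} then gives $|E|\le\frac12\alpha\xi^2$, and so
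\begin{equation}\label{eq:mono}
\tfrac12\alpha\xi^2\le\eps\dot\xi\le6\alpha\xi^2 .
\end{equation}
Thus, $\xi$ keeps increasing, and \eqref{eq:mono} holds for as long as \eqref{eq:boot} does. We may therefore use $\eta\le C\eps^{-1/3}$ as the independent variable. Let $\sigma_0(\eta)\in(0,\Omega_0)$ be the inverse function of $\eta_0$. By \eqref{eq:ric} and \eqref{eq:mono},
\[
\Big|\frac{d}{d\eta}(\sigma-\sigma_0)\Big|\le\frac{2}{\eta^4}\Big(|\sigma-\sigma_0|+C\eps^{1/3}(\eta^3+|\log\eps|)\Big).
\]
Lemma~\ref{lem:K2} and Gr\"onwall's inequality give $|\sigma-\sigma_0|\le C\eps^{1/3}|\log\eps|$. Hence, $\sigma$ stays below $\Omega_0+1$, and $\xi$ reaches $2r$. As $\sigma_0(\eta)=\Omega_0+\cO(1/\eta)$, we have
\[
s=\Omega\eps^{2/3}+\cO(\nu)\qquad\text{for } r/2\le\xi\le2r.
\]
Moreover, \eqref{eq:mono} gives $J\le C\eps+C\eps\int d\xi/\xi\le C\nu$, so that \eqref{eq:vexp} yields the expansion of $v$.

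Finally, $\ell(u-u_*)=\xi+\ell\Psi(\xi)+\cO(\eps^{2/3})$, where $|\ell\Psi'|\le\frac14$. The time $T$ therefore exists, $\xi(T)\in(r/2,2r)$, and $\xi(T)$ is within $\cO(\eps^{2/3})$ of the root of $\xi+\ell\Psi(\xi)=r$. This proves Theorem~\ref{thm:abstract}.\qed

\subsection{Variational equation}

Along the solution in Theorem~\ref{thm:abstract}, consider mild solutions of
\begin{equation}\label{eq:var}
\eps\dot p=(A+f_u)p+f_vq+F,\qquad \dot q=(B+g_v)q+g_up+G,
\end{equation}
with $F$ and $G$ continuous. Although $p$ can grow to size $1/\eps$, it does so only in the direction of the flow.

\begin{prop}\label{prop:var}
We have $\ell\dot u(T)\ge c/\eps$. At $\tau=T$,
\[
\Big\|(p,q)-\frac{\ell p}{\ell\dot u}(\dot u,\dot v)\Big\|\le C\cN,\qquad
\cN=\eps\|p(0)\|+\|q(0)\|+\int_0^d\|(F,G)\|+\sup_{[d,T]}\|(F,G)\|.
\]
If $g_u=0$, $q(0)=0$, and $F=G=0$, then $\cN$ can be replaced by $e^{-c/\eps}\|p(0)\|$.
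\end{prop}

\begin{proof}
\emph{Step 1: up to $\tau_2$.} By Lemma~\ref{lem:entry}, Lemma~\ref{lem:prop} applies to $A+f_u$ on $[0,\tau_1]$. Hence,
\[
\|p(\tau)\|\le Ce^{-c\tau/\eps}\|p(0)\|+\frac C\eps\int_0^\tau e^{-c\,\omega(\tau')(\tau-\tau')/\eps}(\|q\|+\|F\|)\,d\tau'.
\]
By Fubini's theorem, $\int_0^\tau\|p\|\le C\eps\|p(0)\|+C\int_0^\tau(\|q\|+\|F\|)/\omega$. Gr\"onwall's inequality now gives $\|q\|\le C\cN$, and then $\|p(\tau_1)\|\le C\eps^{-1/3}\cN$. In the special case, $q=0$, and the same bounds hold with the smaller $\cN$.

The interval $[\tau_1,\tau_2]$ has length of order $\eps^{2/3}$, and $\|f_u-f_u^*\|\le C\eps^{1/3}$ on it. Since $e^{tL_*}$ is bounded, so is the propagator for $p$, by (G). Therefore, $\eps^{1/3}\|p\|+\|q\|\le C\cN$ on that interval. The forcing $(f_u-f_u^*)p+f_vq+F$ is thus $\cO(\cN)$, and the decay of $e^{tL_*}Q$ gives
\begin{equation}\label{eq:tau2}
\eps^{1/3}|\psi p|+\|Qp\|+\|q\|\le C\cN\qquad\text{at }\tau_2.
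\end{equation}

\emph{Step 2: the velocity.} Applying (R) twice in the fast time, we find $\eps\|\dot u\|\le C$ on $[d/2,d]$. There, $\|u-u^0\|\le C\eps$, and so
\[
\|u(\tau)-u(\tau')\|\le C\min\{|\tau-\tau'|/\eps,\ |\tau-\tau'|+\eps\}\le C|\tau-\tau'|^{1/2}.
\]
By (R), $\|\dot v(d)\|\le C$. The pair $(\dot u,\dot v)$ solves \eqref{eq:var} with $F=G=0$. Step 1, started at time $d$, thus gives $\|\dot w\|+\|\dot v\|\le C$ at $\tau_2$.

On $[\tau_2,T]$, we have $\|f_u-f_u^*\|\le C_0r_0$, and $\sup_{[\tau_2,\tau]}\dot\xi\le12\dot\xi(\tau)$ by \eqref{eq:mono}. With $m(\tau)=\sup_{[\tau_2,\tau]}\|\dot v\|$, the equations for $\dot w=Q\dot u$ and $\dot v$ give
\[
\|\dot w\|\le C_0r_0\dot\xi+C(1+m),\qquad m\le C+C\int_{\tau_2}^\tau(\dot\xi+1+m).
\]
Hence, $m\le C$. As $\dot\xi\ge c\eps^{-1/3}$, we conclude for small $r_0$ that
\begin{equation}\label{eq:vel}
\|\dot v\|\le C,\qquad \|\dot u\|\le C_0\dot\xi,\qquad \ell\dot u\ge\dot\xi/2\qquad\text{on }[\tau_2,T].
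\end{equation}
Together with \eqref{eq:mono}, this proves the first assertion.

\emph{Step 3: removal of the flow direction.} On $[\tau_2,T]$, let $\theta=\psi p/\dot\xi$, which is $C^1$ because $\psi L_*=0$. Set $(\hat p,\hat q)=(p,q)-\theta(\dot u,\dot v)$. At $\tau_2$, we have $|\theta|\le C\cN$ and $\hat p=Qp-\theta\dot w$, and so $\|(\hat p,\hat q)\|\le C\cN$, by \eqref{eq:tau2}. Let $S=(f_u-f_u^*)\hat p+f_v\hat q+F$. Since $\psi\hat p=0$, we find $\eps\dot\theta\dot\xi=\psi S$ and
\[
\eps\dot{\hat p}=L_*\hat p+S-(\psi S)\,\dot u/\dot\xi,\qquad
\dot{\hat q}=(B+g_v)\hat q+g_u\hat p+G-\dot\theta\dot v .
\]
The forcing in the first equation lies in $QX$. By \eqref{eq:vel}, its norm is at most $C_0(r_0\|\hat p\|+\|\hat q\|+\|F\|)$. With $\hat m(\tau)=\sup_{[\tau_2,\tau]}\|\hat q\|$, it follows that $\|\hat p\|\le C(\cN+\hat m)$, and then that $|\dot\theta|\le C\eps^{-2/3}(\cN+\hat m)$. Hence,
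\[
\hat m(\tau)\le C\cN+C\eps^{-2/3}\int_{\tau_2}^\tau(\cN+\hat m).
\]
As $T-\tau_2\le C\eps^{2/3}$, we obtain $\|(\hat p,\hat q)\|\le C\cN$. The quantity to be estimated equals $(\hat p,\hat q)-(\ell\hat p/\ell\dot u)(\dot u,\dot v)$, which is $\cO(\cN)$ by \eqref{eq:vel}.
\end{proof}

\subsection{Proof of main result}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first verify (A1)--(A3) for \eqref{eq:sys}, with one $K$ for all admissible $P$ and all small orbits of \eqref{eq:red}. Condition (A1) is clear, and the bound on $\dot u^0$ follows from Lemma~\ref{lem:crit}, since $\|\dot v^0\|_{-1}\le C$.

The operator $L=\Delta+Pf_u$ is a perturbation of $\Delta$ of norm $\cO(\|u^0\|+\|v^0\|)$. It thus has a simple eigenvalue $\lambda$ near $0$, whose right and left eigenvectors $\phi$ and $\psi$ differ by that order from $1$ and from the mean. On the complementary subspace, $\|e^{tL}\|\le Ce^{-\mu_1t/2}$. Differentiation of \eqref{eq:LS} gives
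\[
LU_\zeta=b_\zeta,\qquad LU_{\zeta\zeta}+P(f_{uu}U_\zeta^2)=b_{\zeta\zeta},\qquad LU_vq+P(f_vq)=b_vq .
\]
Applying $\psi$ to the first identity and using \eqref{eq:bzeta}, we find $\lambda=-(2+o(1))\omega$, which proves (A2). At the fold point, $\phi=U_\zeta$, and the other two identities give
\[
\alpha=\tfrac12\psi(1)b_{\zeta\zeta}=1+\cO(\|v_*\|),\qquad \beta=\psi(1)b_v\dot v_*=1+\cO(\|v_*\|).
\]
Finally, $\dot u^0=\dot\zeta_aU_\zeta+\cO(1)$ with $\dot\zeta_a=-b_v\dot v^0/b_\zeta=(1+o(1))/(2\omega)$. Hence, $\psi\dot u^0>0$, and (A3) holds.

For data in $\Sin$, Lemma~\ref{lem:crit} gives $\rho^2/2\le\tau_*\le2\rho^2$, $\|U_a(v)+\rho\|\le\kappa\rho/2$, and $\|v^0(\tau)\|\le2\kappa^2\rho$. Thus, \eqref{eq:data} holds with $d=\rho^2/4$ if $\kappa$ is small. We take $\ell u=\bar u$ and $r=\rho-\bar u_*\in[\rho/2,2\rho]$, which is permitted because $r_0$ does not depend on $\rho$. By \eqref{eq:crit} and Lemmas~\ref{lem:entry} and~\ref{lem:K2}, $\bar u<\rho$ on $[0,\tau_2]$. Theorem~\ref{thm:abstract} and Proposition~\ref{prop:var} now give transversality and (i), for all admissible $P$ and all $z\in\Sin$.

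By transversality, the point of first arrival is $C^1$ along segments of pairs $(z,P)$. Its derivative is the quantity estimated in Proposition~\ref{prop:var}, where $(p,q)$ is the derivative of the solution. Since $\Sin$ is convex, (ii) follows by varying first $u$ and then $v$.

For (iii), let $P'=I-P_{k_0}$, and consider the admissible operators $P_{k_0}+\theta P'$ with the data $P_{k_0}z+\theta P'z\in\Sin$, for $0\le\theta\le1$. The $\theta$-derivative $(p,q)$ of the solution satisfies \eqref{eq:var} with initial value $P'z$ and forcing $(P'f,P'g)$. Let
\[
\eps\dot p_1=\Delta p_1+P'f,\qquad \dot q_1=\Delta q_1+P'g,\qquad (p_1,q_1)(0)=P'z .
\]
Then, $\bar p_1=0$ and $\|(p_1,q_1)\|\le C(e^{-\mu_{k_0}\tau}+\mu_{k_0}^{-1})$. The difference $(p-p_1,q-q_1)$ solves \eqref{eq:var} with zero initial value and a forcing of size $C\|(p_1,q_1)\|$, for which $\cN\le C\mu_{k_0}^{-1}$. Integration in $\theta$ gives the first estimate in (iii), and the second follows with (i).
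\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:third}]
The solution with data $(\bar u,\bar v)$ is spatially constant, and its fold point is the origin. Comparison with it, by Theorem~\ref{thm:main}(ii), gives the first estimate and, as $\eps\to0$, $\|v_*\|\le C\|v^\perp\|$. Now, $\Phi(v_*)=0$ implies $\bar v_*=\cO(\|v_*\|^2)$, while the mean of $\Omega\dot v_*$ is $-\Omega_0+\cO(\|v_*\|)$. Since $\eps^{2/3}\|v^\perp\|\le\eps^{4/3}+\|v^\perp\|^2$, the expansion follows from Theorem~\ref{thm:main}(i).

In the last case, $v_*=\Delta u_*+P_{k_0}u_*^2$ and $v_*^\perp=\eta e^{-\mu_1\tau_*}e_1$. Testing with $e_1$ and with $1$ gives $\eta^2\le C\overline{u_*^2}=C\bar v_*$.
\end{proof}

\section{Slow and Galerkin manifolds}

We now prove Theorem~\ref{thm:slow}. Thus, $H^u=H^v=0$ and $P=P_{k_0}$. The slow flow is $v(\tau)=e^{\tau\Delta}v(0)-\tau$, and $\Phi(v)=\bar v+\Phi(v^\perp)$. By Remark~\ref{rem:nf}, Lemmas~\ref{lem:prop} and~\ref{lem:entry} apply uniformly while $\Phi\ge2M\eps^{2/3}$. Since $\omega(\tau')^2\ge\tau-\tau'$, they give
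\begin{equation}\label{eq:T32}
\|\mathcal T(\tau,\tau')\|\le Ce^{-c_0(\tau-\tau')^{3/2}/\eps}.
\end{equation}
This applies to the linear equation for the difference of two solutions covered by Lemma~\ref{lem:entry}. In particular, every slow manifold is attracting.

Where necessary, we indicate the level of truncation by an index. Since $\|\Delta^{-1}(I-P_k)\|=\mu_k^{-1}$, replacing $(I,v)$ by $(P_k,P_kv)$ in \eqref{eq:W} changes $W$ and $b$ by $\cO(k^{-2})$. As $b$ is uniformly convex in $\zeta$, it follows that, where defined,
\begin{equation}\label{eq:trunc}
|\Phi_k(P_kv)-\Phi_\infty(v)|\le Ck^{-2},\qquad \|U_{a,k}(P_kv)-U_{a,\infty}(v)\|\le Ck^{-1}.
\end{equation}

We sort the slow modes by comparing their decay rates $\eps\mu_j$ with those of the fast modes. For $n\ge0$, let
\[
\gamma_n=\mu_n+\mu_1/2,\qquad I_n=\{j<k_0:\ \gamma_n<\eps\mu_j\le\gamma_{n+1}\},\qquad r_n=4\eps/\gamma_n .
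\]
Note that $\sum r_n\le C\eps$. Let $k_\eps$ be the number of $j\ge0$ with $\eps\mu_j\le\gamma_0$, which is of order $\eps^{-1/2}$, and let $k_1=\min\{k_0,k_\eps\}$. Set $V_{-1}=P_{k_1}Z$ and $V_n=V_{n-1}\oplus\operatorname{span}\{e_j:j\in I_n\}$. We write $v^{(n)}$ for the component of $v$ in the block $I_n$.

\subsection{Low modes}

Define
\[
D'=\{v\in V_{-1}:\ \|v^\perp\|\le\kappa^2\rho,\ \bar v\le\rho^2,\ \Phi_{k_1}(v)\ge3M\eps^{2/3}\}.
\]
By \eqref{eq:trunc}, $\Phi_{k_1}(P_{k_1}v)=\Phi_{k_0}(v)+\cO(\eps)$ on $P_{k_0}Z$. Hence, $\Phi_{k_0}\ge2M\eps^{2/3}$ on $D'$, and $P_{k_1}D\subset D'$ if $M_1\ge4M$.

Given $v\in D'$, we follow the slow flow backwards until $\bar v=\rho^2$ or $\|v^\perp\|=\kappa^2\rho$, at time $-\vartheta(v)$. We start the fast equation there with $u=U_a$, and we define $h_{-1}(v)=u(0)$. The starting point is the same for all points on an orbit, so the graph of $h_{-1}$ is invariant. By Lemma~\ref{lem:entry}, $\|h_{-1}-U_a\|\le C\eps/\Phi$.

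We extend $h_{-1}$ to $V_{-1}$ by composition with a uniformly Lipschitz retraction onto $D'$. That retraction maps $v^\perp$ radially into the ball of radius $\kappa^2\rho$, and then $\bar v$ to the nearest point of $[3M\eps^{2/3}-\Phi_{k_1}(v^\perp),\rho^2]$.

\begin{lemma}\label{lem:low}
The map $h_{-1}$ has Lipschitz constant $\Lambda_{-1}\le C\eps^{-1}e^{C\Gamma}$.
\end{lemma}

\begin{proof}
Let $\mu=\mu_{k_1}$. It suffices to consider $v,\tilde v\in D'$ at arbitrarily small distance $\delta$, with $\vartheta\le\tilde\vartheta$. Backwards in time, $\bar v$ grows at rate $1$, and $\|v^\perp\|$ grows at rate at least $\mu_1\|v^\perp\|$. Hence, $\tilde\vartheta-\vartheta\le Ce^{\mu\vartheta}\delta$. By \eqref{eq:crit}, $DU_a$ and $\dot u^0$ are $\cO(\eps^{-1/3})$, so that $\|u-\tilde u\|\le C\eps^{-1/3}e^{\mu\vartheta}\delta$ at time $-\vartheta$. From then on, $u-\tilde u$ solves a linear equation with forcing of norm at most $e^{\mu|\tau|}\delta$. By \eqref{eq:T32},
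\[
\|u(0)-\tilde u(0)\|\le C\eps^{-1}\delta\,\sup_{s\ge0}e^{\mu s-c_0s^{3/2}/\eps}\le C\eps^{-1}e^{C\eps^2\mu^3}\delta,
\]
and $\eps^2\mu^3\le C\Gamma$.
\end{proof}

\subsection{High modes}

If $k_0\le k_\eps$, we take $h=h_{-1}$. Otherwise, we add the blocks $I_n$ one at a time. We use the fast time $t$ and define all maps on the slab $|\bar v|\le2$. On $V_n$, the slow flow $v(t)$ exists for all $t\in\mathbb R$.

Let $\|F\|_\gamma=\sup_{t\in\mathbb R}e^{\gamma t}\|F(t)\|$. The equation $z_t=\Delta z+F$ is solved by
\[
(\mathcal G_nF)(t)=\int_{-\infty}^te^{(t-t')\Delta}(I-P_{n+1})F(t')\,dt'-\int_t^\infty e^{(t-t')\Delta}P_{n+1}F(t')\,dt'.
\]
For $\gamma_n\le\gamma\le\gamma_{n+1}-\mu_1$, this operator has norm at most $(\mu_{n+1}-\gamma)^{-1}+(\gamma-\mu_n)^{-1}\le4/\mu_1$ with respect to $\|\cdot\|_\gamma$.

Let $R_n$ be the radial retraction of $Z$ onto the ball of radius $r_n$, which is $1$-Lipschitz. Let $\chi$ be a $1$-Lipschitz cut-off that equals $1$ on $[-1,1]$ and vanishes outside $(-2,2)$. Suppose that $h_{n-1}$ has been defined on $V_{n-1}$, with Lipschitz constant $\Lambda_{n-1}$ and $\|h_{n-1}-h_{-1}\|\le\sum_{i<n}r_i$. We regard it as a function on $V_n$. For $v\in V_n$, the function
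\[
y(t)=(1-\eps)^{-1}\Delta^{-1}v^{(n)}(t)
\]
solves $y_t=\Delta y-v^{(n)}$. Consider the fixed point problem
\begin{equation}\label{eq:LP}
z=\mathcal G_n\Big[\chi(\bar v(t))\,P\Big(2h_{n-1}(v(t))R_n(y+z)+R_n(y+z)^2\Big)\Big].
\end{equation}
For $\rho$ and $\eps$ small, independently of $n$, the right-hand side is a contraction with constant $1/3$ for each of the above norms. The bracket has compact support in $t$, so the fixed point does not depend on $\gamma$. Define $d_n(v)=y(0)+z(0)$. By uniqueness, $d_n(v(t))=y(t)+z(t)$.

Now, let $\|v^{(n)}\|\le1$. Then, $\|y(t)\|\le\frac12r_ne^{-\gamma_nt}$ for $t\ge0$, and so $\|R_ny\|_{\gamma_n}\le r_n$. Hence, $\|z\|_{\gamma_n}\le\frac13(r_n+\|z\|_{\gamma_n})$, that is, $\|z\|_{\gamma_n}\le r_n/2$. It follows that
\begin{equation}\label{eq:R}
\|R_n(y+z)(t)\|\le r_n\min\{1,e^{-\gamma_nt}\},\qquad R_n(y+z)=y+z\quad\text{for }t\ge0.
\end{equation}
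Consequently, for $t\ge0$ and $|\bar v(t)|\le1$, the function $d_n(v(t))$ solves
\begin{equation}\label{eq:dn}
\partial_td_n=\Delta d_n+P(2h_{n-1}d_n+d_n^2)-v^{(n)}.
\end{equation}
We set $h_n=h_{n-1}+d_n$, where $v^{(n)}$ is first retracted radially onto the unit ball. Then, $\|h_n-h_{n-1}\|\le r_n$.

\begin{lemma}\label{lem:high}
$1+\Lambda_n\le(1+Cr_n)(1+\Lambda_{n-1})+Ce^{4\mu_1/\eps}\sum_{j\in I_n}\mu_j^{-1}$.
\end{lemma}

\begin{proof}
First, let $v$ and $\tilde v$ differ by a vector of norm $\delta$ in $V_{n-1}$. Then, $\|v(t)-\tilde v(t)\|\le\delta\max\{1,e^{-\gamma_nt}\}$. By \eqref{eq:R}, the bracket in \eqref{eq:LP} changes, for fixed $z$, by at most $C(1+\Lambda_{n-1})r_n\delta e^{-\gamma_nt}$. Hence, $d_n$ changes by at most $C(1+\Lambda_{n-1})r_n\delta$.

Next, let them differ by a multiple of $e_j$ of norm $\delta$, with $j\in I_n$. Then, $\|y-\tilde y\|\le2\delta\mu_j^{-1}e^{-\eps\mu_jt}$. We choose $\gamma=\min\{\eps\mu_j,\gamma_{n+1}-\mu_1\}$, so that $0\le\eps\mu_j-\gamma\le\mu_1$. The cut-off vanishes for $t<-4/\eps$, and so $\|z-\tilde z\|_\gamma\le\delta\mu_j^{-1}e^{4\mu_1/\eps}$. Summation over $j\in I_n$ gives the claim.
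\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:slow}(i) and of the upper bound in (ii)]
The maps $h_n$ converge uniformly to a map $h=h_{\eps,k_0}$. Since $\sum r_n$ and $\sum\mu_j^{-1}$ are bounded, and since $\Gamma\ge c/\eps$ for $k_0>k_\eps$, Lemmas~\ref{lem:low} and~\ref{lem:high} show that $h$ has Lipschitz constant at most $C\eps^{-1}e^{C\Gamma}$.

While $v(t)\in D$, we add the equations in \eqref{eq:dn} to that for $h_{-1}$. This shows that $h_n(v(t))$ solves the fast equation, with $v$ replaced by its projection onto $V_n$. Passing to the limit in the variation of constants formula proves invariance. Moreover, $\|v-P_{k_1}v\|_{-1}\le C\eps$ on $D$, so \eqref{eq:crit} gives $\|h-U_a\|\le C\eps/\Phi$, with $C$ independent of $M_1$. For $M_1$ large, the graph of $h$ is therefore a slow manifold.

It remains to compare the levels $k_0$ and $\infty$. If $k_0\le k_\eps$, then both maps are within $C\eps^{1/3}\le Ck_0^{-2/3}$ of the respective $U_a$, and \eqref{eq:trunc} applies.

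If $k_0>k_\eps$, then the two constructions use the same $D'$, $\vartheta$, and retraction. The difference $p=\tilde u-u$ of the solutions that define $h_{-1}$ at the levels $\infty$ and $k_0$ satisfies
\[
\eps\dot p=(\Delta+u+\tilde u)p+(I-P_{k_0})u^2,\qquad \|p(-\vartheta)\|\le Ck_0^{-1}.
\]
We subtract the solution of $\eps\dot p_1=\Delta p_1+(I-P_{k_0})u^2$ with zero data, which is $\cO(k_0^{-2})$. Lemma~\ref{lem:prop} applies by \eqref{eq:trunc}, as $k_0^{-1}\le C\sqrt\eps$. It gives $\|p\|\le C(k_0^{-1}+\eps^{-1/3}k_0^{-2})\le Ck_0^{-1}$.

Let $a_n$ be the uniform distance between the two maps $h_n$. If $\gamma_{n+1}<\eps\mu_{k_0}$, then $V_n$ is the same for both, and $\mathcal G_n(I-P_{k_0})$ has norm at most $2/\mu_{k_0}$ for $\gamma=\gamma_n$. Thus, \eqref{eq:LP} and \eqref{eq:R} give
\[
a_n\le(1+Cr_n)a_{n-1}+Cr_nk_0^{-2},
\]
whence $a_n\le Ck_0^{-1}$. The remaining blocks have $n+1\ge c\sqrt\eps k_0$, and the sum of their $r_n$ is at most $C\sqrt\eps/k_0$.
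\end{proof}

\subsection{Lower bound}

The mechanism is as follows. A small perturbation in a high mode of $v$ reaches the mean of $u$ through the nonlinearity. Near the fold, that mean relaxes more slowly than the high mode decays, so the graph must become steep. Positivity of Fourier coefficients rules out cancellation.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:slow}(ii)]
Let $h$ define a slow manifold, with Lipschitz constant $\Lambda$. For constant $v$, we have $\Phi=v$ and $U_a=-\sqrt v$. Comparing $v=M_1\eps^{2/3}$ with $v=4M_1\eps^{2/3}$, we find $\Lambda\ge c\eps^{-1/3}$. It therefore suffices to show that
\begin{equation}\label{eq:goal}
\log(\Lambda+C)\ge c\Gamma-C|\log\eps|\qquad\text{if }\Gamma\ge|\log\eps|,
\end{equation}
as a convex combination of the two bounds then gives the claim.

Fix an integer $N\ge c_0^{-2}$, with $c_0$ from \eqref{eq:T32}, and let $n=1000N$. Let $j=nl$ be the largest multiple of $n$ such that $j<k_0$ and such that $m=\eps\mu_j$ satisfies $(N+1)m^2\le\rho^2$. Then,
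\[
\Theta:=m^3/\eps=\mu_jm^2\ge c\Gamma\ge c|\log\eps|.
\]
In particular, $m^2/\eps^{2/3}\to\infty$ as $\eps\to0$. On $[0,\tau_e]$, with $\tau_e=Nm^2$, consider the slow orbits
\[
v=(N+0.01)m^2-\tau-\eps e^{-\mu_l\tau}e_l,\qquad \tilde v=v-\eps e^{-\mu_j\tau}e_j .
\]
Their non-constant parts are $\cO(\sqrt\eps)$, so $\Phi=\bar v+\cO(\eps)$, and both lie in $D$. Let $u$ and $\tilde u$ be the corresponding solutions of the fast equation with the constant initial value $-\sqrt{\bar v(0)}$. Lemma~\ref{lem:entry} applies to them, and shows that their means are at least $-2\sqrt{\bar v}$. By \eqref{eq:T32}, they are within $Ce^{-c_0N^{3/2}\Theta}\le Ce^{-N\Theta}$ of $h(v)$ and $h(\tilde v)$ at time $\tau_e$. At that time, $\|v-\tilde v\|\le e^{-N\Theta}$. Hence, $p=\tilde u-u$ satisfies
\begin{equation}\label{eq:up}
\|p(\tau_e)\|\le(\Lambda+C)e^{-N\Theta}.
\end{equation}

Let $\mathcal K\subset Z$ be the closed cone of functions whose coefficients in the basis $\{e_i\}$ are non-negative. It is preserved by $e^{t\Delta}$, by $P$, by $u\mapsto u^\perp$, and by products, since $2e_ie_k=e_{i+k}+e_{|i-k|}$. We have
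\begin{align*}
\eps\dot u^\perp&=(\Delta+2\bar u)u^\perp+P\big((u^\perp)^2\big)^\perp-v^\perp,\\
\eps\dot p&=(\Delta+\bar u+\bar{\tilde u})p+P\big((u^\perp+\tilde u^\perp)p\big)+\eps e^{-\mu_j\tau}e_j,
\end{align*}
and likewise for $\tilde u^\perp$, all with zero initial values. Regarding the means as given functions of time, we see by Picard iteration that $u^\perp,\tilde u^\perp,p\in\mathcal K$.

Since $\mu_j+1\le1/\eps$, each of the coefficients $y=u_l$, $p_j$, and $p_{il}$, for $0\le i<n$, satisfies $\eps\dot y\ge-y/\eps+F$, with
\[
F=\eps e^{-\mu_l\tau},\qquad F=\eps e^{-\mu_j\tau},\qquad\text{and}\qquad F=\tfrac12u_lp_{(i+1)l},
\]
respectively. That inequality implies $y(\tau)\ge(\eps/e)\min_{[\tau-\eps^2,\tau]}F$. We apply this first to $u_l$ and $p_j$, and then for $i=n-1,\dots,0$. Since $n\mu_l=\mu_j/n$, we obtain at $\tau'=(N-0.01)m^2$ that
\[
\bar p(\tau')\ge c\,\eps^{3n+2}e^{-(1+1/n)\mu_j\tau'}\ge c\,\eps^{3n+2}e^{-(N-0.009)\Theta}.
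\]
On $[\tau',\tau_e]$, we have $\bar v\le m^2/50$, and so $\eps\dot{\bar p}\ge(\bar u+\bar{\tilde u})\bar p\ge-0.6\,m\bar p$. Therefore,
\[
\bar p(\tau_e)\ge c\,\eps^{3n+2}e^{-(N-0.003)\Theta}.
\]
Comparison with \eqref{eq:up} proves \eqref{eq:goal}.
\end{proof}

\section{Conclusions and outlook}

The passage past a generic fold in \eqref{eq:pde} obeys the planar delay law, once the delay is measured from the fold point of the reduced orbit. For transition maps, the limits $\eps\to0$ and $k_0\to\infty$ can be taken jointly and without restriction, which confirms the conjecture in \cite{E6} on the double limit. For $H^u=H^v=0$, the first of the two alternatives proposed there holds in the sense of uniform convergence: there is a limiting slow manifold for all small $\eps$. The interaction between the two limits shows in the slope of these manifolds.

Two questions are left open. Theorem~\ref{thm:slow} uses the explicit slow flow and the quadratic nonlinearity, and we have not extended it to general higher-order terms. Moreover, we do not treat fold points with $\beta=0$. These do not occur near the origin, but we have not excluded them for large data.

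\appendix
\section{Finite-time blowup of solutions}\label{app}

For a single orbit, the hypotheses of Theorem~\ref{thm:abstract} follow from the usual non-degeneracy conditions. With $X$ and $Y$ spaces of continuous functions, that theorem thus also covers reaction-diffusion systems on smooth bounded domains of any dimension.

\begin{lemma}\label{lem:qual}
Assume (A1), let $u^0$ be Lipschitz near $\tau=0$, and let $v^0\in C^1((0,\tau_*])$. Suppose that the spectrum of $L(\tau)$ lies in $\{\operatorname{Re}\lambda<0\}$, apart from an algebraically simple eigenvalue $0$ at $\tau=\tau_*$, and that $\alpha\beta\ne0$. Then, (A2) and (A3) hold for some $K$, after a possible change of sign of $\phi$ and $\psi$.
\end{lemma}

\begin{proof}
Away from $\tau_*$, (A2) follows from the implicit function theorem and compactness. Near $\tau_*$, Lyapunov--Schmidt reduction gives $U(\zeta,v)\in u_*+\zeta\phi+QX$ with $AU+f(U,v,0)=b(\zeta,v)\phi$. Along the orbit,
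\[
0=b=\alpha\zeta^2-\beta\omega^2+o(\zeta^2+\omega^2).
\]
Hence, $\alpha\beta>0$; we may take $\alpha,\beta>0$, and $|\zeta|\sim\sqrt{\beta/\alpha}\,\omega$. From $LU_\zeta=b_\zeta\phi$, the eigenvalue near $0$ is $(1+o(1))b_\zeta=(2+o(1))\alpha\zeta$. It is negative, so $\zeta=\psi(u^0-u_*)<0$. The semigroup bound in (A2) follows, and with it $\|\dot u^0\|=\|L^{-1}f_v\dot v^0\|\le K/\omega$.
\end{proof}

In \cite{E6}, blowup before $\bar v$ changes sign is shown for $k_0=2$, and additional folds are conjectured to be its cause. The following result identifies the fold that is responsible in the PDE. Its proof uses a convexity argument of Ambrosetti--Prodi type \cite{AP} and Kaplan's eigenfunction method \cite{Kap}.

\begin{theorem}\label{thm:blowup}
Consider \eqref{eq:pde} with $H^u=H^v=0$ and data $u_0,v_0\in Z$, where $u_0\le0<\min v_0$. Let $v(\tau)=e^{\tau\Delta}v_0-\tau$. The equation $\Delta u+u^2=v(\tau)$ has a continuous branch of solutions on an interval $[0,\tau_*]$, with $\tau_*\le\bar v_0$, which is linearly stable for $\tau<\tau_*$, while $\Delta+2u_*$ has a null function $\phi>0$. Set
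\[
\alpha=\overline{\phi^3}\big/\overline{\phi^2},\qquad \beta=\overline{\phi(1-\Delta v_*)}\big/\overline{\phi^2}.
\]
If $\beta\ne0$, then the solution blows up, for small $\eps$, at the slow time
\[
\tau_*+\Omega_0(\alpha\beta)^{-1/3}\eps^{2/3}+\cO(\eps|\log\eps|).
\]
For each $v_0$, the datum $v_0+\theta$ has $\beta\ne0$ for almost every constant $\theta>-\min v_0$.
\end{theorem}

\begin{proof}
If $u$ and $\tilde u$ solve the elliptic equation with right-hand sides $v$ and $\tilde v$, then $y=\tilde u-u$ satisfies
\begin{equation}\label{eq:convex}
(\Delta+2u)y+y^2=\tilde v-v.
\end{equation}
Let $\lambda$ be the principal eigenvalue of $\Delta+2u$, and let $\tilde v=v$. If $\lambda<0$, the maximum principle gives $y\ge0$. If $\lambda=0$, testing with the eigenfunction gives $y=0$. Hence, there is at most one solution with $\lambda\le0$.

At $\tau=0$, there is a solution $u^0(0)$ between the subsolution $-\sqrt{\max v_0}$ and the supersolution $-\sqrt{\min v_0}$, and it has $\lambda<0$. We continue it to the maximal interval $[0,\tau_*)$ on which $\lambda<0$. Integration gives $\overline{(u^0)^2}=\bar v_0-\tau$. Thus, $\tau_*\le\bar v_0$, and $u^0$ is bounded in $W^{2,1}$, hence in $H^3$. By compactness and uniqueness, $u^0$ has a limit $u_*$ at $\tau_*$, where $\lambda=0$ by maximality. As $\|\dot v\|_{-1}$ is bounded, $u^0$ is Lipschitz near $0$. If $\beta\neq0$, Lemma~\ref{lem:qual} applies.

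The solution of the layer problem with data $(u_0,v_0)$ remains non-positive. Its difference $y$ from $u^0(0)$ solves $y_t=\Delta y+(u+u^0(0))y$, with $u+u^0(0)\le-\sqrt{\min v_0}$. Thus, $y\to0$ uniformly and, by smoothing, in $Z$. By continuous dependence, \eqref{eq:data} holds for small $d$ and $\eps$ if we restart at a large, fixed value of the fast time. Theorem~\ref{thm:abstract}, with $\ell=\psi$ and $r=r_0$, gives a time $T$ with the stated expansion at which $\xi=\psi(u-u_*)=r_0$. The functional $\psi y=\overline{\phi y}/\overline{\phi^2}$ is positive. For $T\le\tau\le T+\eps^{2/3}$, the Cauchy--Schwarz inequality therefore gives
\[
\eps\dot\xi=\psi\big((u-u_*)^2\big)+\psi(v_*-v)\ge c\xi^2-C\eps^{2/3},
\]
and the solution blows up before $T+C\eps$.

Finally, let $\tau_*(\theta)$ and $\phi_\theta$ correspond to $v_0+\theta$, with $\bar\phi_\theta=1$, and let $\theta<\theta'$. We test \eqref{eq:convex}, taken at the fold point for $\theta'$, with $\phi_{\theta'}$. This gives
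\[
\theta'-\theta\le\overline{\phi_{\theta'}\big(v(\tau)-v(\tau_*(\theta'))\big)}\qquad\text{for all }\tau\le\tau_*(\theta).
\]
Hence, $\tau_*(\theta')>\tau_*(\theta)$, and so $\tau_*$ is differentiable almost everywhere. At a point of differentiability, take $\tau=\tau_*(\theta)$ and let $\theta'\downarrow\theta$. By compactness and uniqueness, $\phi_{\theta'}\to\phi_\theta$. We obtain $1\le\tau_*'(\theta)\,\overline{\phi_\theta(1-\Delta v_*)}$, and thus $\beta\ne0$.
\end{proof}

\end{document}
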